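\documentclass[11pt]{amsart}
\usepackage[top=28mm, bottom=28mm, left=31.5mm, right=31.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
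\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Dimension and stable forking]{Dimension and stable forking in pseudofinite structures and in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two settings in which forking is controlled by a dimension, and we prove that the stable forking conjecture fails in both. We give a class of finite structures in which definable sets are counted exactly by polynomials, and whose supersimple limit theory does not have stable forking. We also build an $\omega$-categorical supersimple theory in which stable forking fails between a type of $SU$-rank $3$ and a type of $SU$-rank $5$. By a theorem of Brower, the value $3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A formula $\varphi(x,y)$ is \emph{stable} if there are no sequences $(a_i)_{i<\omega}$, $(b_j)_{j<\omega}$ such that $\varphi(a_i,b_j)$ holds exactly when $i<j$. A simple theory has \emph{stable forking} if every instance of forking is witnessed by a stable formula (see Definition \ref{def-sf}). In 1996, Hart, Kim and Pillay conjectured that all simple theories have this property. It is known for many of them, among others for one-based theories that eliminate hyperimaginaries \cite{Kim}, for pseudofinite fields \cite{KP01}, and for $\omega$-categorical supersimple CM-trivial theories \cite{PW}.

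Freitag and Mutchnik \cite{FM} have recently refuted the conjecture. Their example has infinite rank. It is a vector space over a division ring whose generators commute or anticommute according to a random graph.

The positive results point to two settings where the conjecture could still hold. The first one is that of pseudofinite structures whose definable sets can be counted uniformly. Its most rigid instances are the \emph{polynomial exact classes} of Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW}, where the members of a definable family have finitely many sizes, each given by a polynomial. The second one is that of types of small rank. Peretz \cite{Per} proved stable forking over $\emptyset$ between two types of $SU$-rank $2$ in $\omega$-categorical supersimple theories. Brower \cite{Br} removed $\omega$-categoricity and allowed one of the two types to have any finite rank. Thus rank $3$ is the first case left open. It was already examined in \cite{Per}, and Mutchnik \cite{Mu} has reduced the stability of the forking relation in each finite rank to finitely many pregeometries.

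This leaves two natural questions. Does exact counting imply stable forking? Can the number $2$ be replaced by $3$ in Brower's theorem? In this paper we show that both answers are negative (Theorems \ref{main-pseudofinite} and \ref{main-rank3}). The second example is $\omega$-categorical, and it yields a structure of $SU$-rank $3$ in which stable forking fails for types in a single variable (Corollary \ref{one-sorted}).

Our counting argument draws on the work of Berenstein, Garc\'ia and Zou \cite{BGZ} on expansions by a dense independent predicate $H$. In such an expansion every tuple has a canonical finite subset of $H$ attached to it, its \emph{$H$-basis}, and they use this set in two ways. They measure a definable set by parametrizing its elements with enumerations of their $H$-bases and then dividing by the number of enumerations. They also split the rank as $\omega\cdot m+k$, where $m$ is computed in the underlying geometry and $k$ is the size of the $H$-basis, so that a change in the first level outweighs any change in the second.

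For the first theorem we apply this method of counting to the supports of scalars in a variant of the example of \cite{FM}. The second one also involves a division into two levels, but with a finite rate of exchange between them. The first level is a sparse graph of lines and planes, and the second level consists of points. The main step (Proposition \ref{submodular}) shows that the first level pays for all the failures of submodularity in the second.

Several other ingredients are borrowed. The algebra in Section \ref{section:counting}, its supports, and the use of commutators to make linear dependence unstable come from \cite{FM}; what we add there are the finite structures and the counting. Approximating an independent set inside a finite field is the idea of \cite{Zou}. Section \ref{section:generic} follows Hrushovski's construction of $\omega$-categorical simple structures \cite{Hr,Ev}. A predimension with a correction term for flags was used by M\"uller and Tent \cite{MT} to build $2$-ample geometries. In our case the flags are optional, and this is the source of the instability.

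The paper has the following organization. Section \ref{section:preliminaries} recalls the facts we need about simple theories. In Section \ref{section:counting} we introduce the finite structures, count their definable sets and prove the first theorem. In Section \ref{section:predimension} we define a predimension with two levels and show that it is submodular. In Section \ref{section:generic} we build its generic structure, describe forking and prove the second theorem. We finish with some questions.

\section{Preliminaries: stable forking and simplicity}\label{section:preliminaries}

Theories are complete, tuples are finite, and we work in a sufficiently saturated model unless another structure is specified.

\begin{definition}\label{def-sf}
A simple theory has \emph{stable forking} if, whenever $\tp(a/B)$ forks over $C\subseteq B$, there are a stable formula $\varphi(x,y)$ without parameters and a tuple $b$ from $B$ such that $\varphi(x,b)\in\tp(a/B)$ and $\varphi(x,b)$ forks over $C$.
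\end{definition}

Both examples will be checked with the following criterion.

\begin{lemma}\label{criterion}
Let $p^+(x,y)$ and $p^-(x,y)$ be complete types over $\emptyset$ in a simple theory. Suppose there are $(a_i)_{i<\omega}$ and $(b_j)_{j<\omega}$ such that $a_ib_j\models p^+$ for $i<j$ and $a_ib_j\models p^-$ for $i\geq j$. Assume that $p^+(x,b_1)$ forks over $\emptyset$ and that $p^-(x,b_1)$ does not. Then stable forking fails for $\tp(a_0/b_1)$ over $\emptyset$.
\end{lemma}

\begin{proof}
Let $\varphi(x,y)\in p^+$ be stable. Then $\varphi\in p^-$, since otherwise $\varphi(a_i,b_j)$ would hold exactly when $i<j$. So $\varphi(x,b_1)$ belongs to a type that does not fork over $\emptyset$.
\end{proof}

\begin{fact}[see \cite{Wa}]\label{fact-supersimple}
Suppose that for all $a$ and $B$ there is a finite $C\subseteq B$ such that $\tp(a/B)$ does not divide over $C$. Then the theory is supersimple. In a simple theory, forking and dividing coincide.
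\end{fact}

\begin{fact}[\cite{KP97}, Theorem 4.2]\label{fact-KP}
Let $a\ind_CB$ be an automorphism invariant relation that satisfies finite character, local character, symmetry, transitivity (in both directions) and extension. Assume it also satisfies the independence theorem over models: if $N$ is a model, $a\equiv_Na'$, $a\ind_Nb$, $a'\ind_Nc$ and $b\ind_Nc$, then there is $a''$ with $a''\equiv_{Nb}a$, $a''\equiv_{Nc}a'$ and $a''\ind_Nbc$. Then the theory is simple and $\ind$ is non-forking independence.
\end{fact}

\section{Supports and exact counting}\label{section:counting}

Let $G$ be an $\F_2$-vector space with an alternating form $\langle\cdot,\cdot\rangle$. For $S\subseteq G$, let $\A_S$ be the $\F_3$-algebra with generators $X_g$ $(g\in S)$ and relations
\[X_gX_h=(-1)^{\langle g,h\rangle}X_hX_g.\]
No relation between $X_{g+h}$ and $X_gX_h$ is imposed. This is an iterated skew polynomial ring, so it is a domain and, once we fix an ordering of $G$, the ordered monomials form a basis. The elements $t_g=X_g^2$ are central. The algebra $\A_S$ is free over the polynomial ring $Z_S=\F_3[t_g:g\in S]$, with a basis given by the ordered products $X_I=\prod_{g\in I}X_g$ for finite $I\subseteq S$.

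Let $D_S$ be obtained from $\A_S$ by inverting the non-zero elements of $Z_S$. If $S$ is finite, then $D_S$ is a domain of finite dimension over a central subfield, so it is a division ring. Hence so is $D_G$.

\begin{definition}
The \emph{support} of $r\in D_G$, written $\supp(r)$, is the least set $S$ such that $r\in D_S$. The support of a tuple is the union of the supports of its entries.
\end{definition}

The support exists and is finite. Indeed, write $r=\sum_Ic_IX_I$ with each $c_I$ a reduced fraction in the variables $t_g$. Then $\supp(r)$ consists of the elements of those $I$ with $c_I\neq0$, together with the $g$ such that $t_g$ occurs in some $c_I$. Supports will play the role of $H$-bases.

\begin{definition}
For $n\geq1$, let $G_n=\F_2^{2n}$ with a non-degenerate alternating form. Choose a finite field $F_n$ of characteristic $3$ and elements $(\tau_g)_{g\in G_n}$ of $F_n$ at which no non-zero polynomial over $\F_3$ of degree at most $n$ vanishes. (It suffices to take each $\tau_g$ of degree greater than $n$ over the field generated by the previous ones.) Put
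\[V_n=\A_{G_n}\otimes_{Z_{G_n}}F_n,\qquad\text{where }t_g\mapsto\tau_g.\]
We let $M_n=(G_n,V_n)$ be the finite two-sorted structure with the two additive groups, the relation $\langle g,h\rangle=1$, and the map $(g,v)\mapsto X_gv$. We write $T_1$ for the set of sentences that hold in all but finitely many $M_n$.
\end{definition}

Note that $|V_n|\geq3^{2^{|G_n|}}$, so $|V_n|$ grows faster than every power of $|G_n|$.

\begin{lemma}\label{vector-space}
Let $(G,V)\models T_1$ be $\omega$-saturated. Then $G$ is infinite and non-degenerate, and $V$ is a $D_G$-vector space of infinite dimension.
\end{lemma}

\begin{proof}
The statement about $G$ is clear, and $V$ is an $\A_G$-module. A non-zero element of $Z_{G_n}$ of degree at most $n$ acts on $V_n$ as a non-zero scalar from $F_n$. Thus every non-zero element of $Z_G$ acts bijectively on $V$, and $V$ is a $D_G$-vector space.

The span of a finite tuple $\bar w$ is the union of countably many sets of the form
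\[\Big\{\sum_iz_i(\bar g)^{-1}f_i(\bar g)w_i:\bar g\in G^k\text{ has distinct entries}\Big\},\]
where $z_i$ is a non-zero polynomial in the $t_{g_j}$ and $f_i$ is a polynomial in the $X_{g_j}$. Each of these sets is definable over $\bar w$, and in $M_n$ it has at most $|G_n|^k$ elements. So finitely many of them never cover $V$. By saturation, $\bar w$ does not span $V$.
\end{proof}

\begin{definition}
A \emph{frame} is a pair $(\bar s,\bar w)$, where $\bar s$ enumerates a finite subspace $S$ of $G$ and $\bar w$ is a $D_G$-linearly independent tuple from $V$. Its \emph{hull} is the substructure $(S,D_S\bar w)$.
\end{definition}

Every finite tuple lies in the hull of a frame. To see this, take a maximal independent subtuple of its vectors, and let $S$ contain its entries from $G$ and the supports of the coefficients of its remaining vectors. Note also that every element of the hull is definable over the frame.

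\begin{lemma}\label{frames}
The theory $T_1$ is complete. The type of a frame $(\bar s,\bar w)$ is determined by the length of $\bar w$ and the isometry type of $\bar s$.
\end{lemma}

\begin{proof}
Consider two $\omega$-saturated models. An isometry $S\to S'$ induces an isomorphism $D_S\to D_{S'}$, so two frames with the same data have canonically isomorphic hulls. We check that these isomorphisms form a back-and-forth system.

To add $g\in G$, extend the isometry to $S+\F_2g$. This is possible because the second space is infinite and non-degenerate. To add $v\in D_G\bar w$, enlarge $S$ in the same way until it contains the supports of the coefficients of $v$. Finally, if $v\notin D_G\bar w$, use Lemma \ref{vector-space} to choose $v'$ outside the span of $\bar w'$, and extend the frames by $v$ and $v'$.
\end{proof}

We now introduce the analogue of the measuring formulas of \cite{BGZ}. Fix a frame $(\bar s,\bar w)$ and let $v=\sum_ir_iw_i$. Let $\bar g$ enumerate $\supp(\bar r)\setminus S$, and let $\pi(\bar z,\bar s)$ be a formula describing the isometry type of $\bar g\bar s$. For every $\bar g'\models\pi(\bar z,\bar s)$ we obtain coefficients $\bar r(\bar g')$ by transport along the isometry. Put
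\[Y_v=\Big\{\sum_ir_i(\bar g')w_i:\bar g'\models\pi(\bar z,\bar s)\Big\}.\]

\begin{lemma}\label{measuring}
The set $Y_v$ is the set of realizations of $\tp(v/\bar s\bar w)$. It is the image of $\pi(G^{|\bar z|},\bar s)$ under an $\bar s\bar w$-definable map all of whose fibres have the same finite size.
\end{lemma}

\begin{proof}
The map $\bar g'\mapsto\sum_ir_i(\bar g')w_i$ is definable over the frame, so $Y_v$ is too. By Lemma \ref{frames}, all realizations of $\pi$ have the same type over the frame, and hence so do all elements of $Y_v$. Two tuples with the same image give the same coefficients, and therefore the same support. So they are permutations of one another. Thus the fibres are finite, and they have a common size because $Y_v$ isolates a type.
\end{proof}

\begin{example}
Let $w\neq0$ and consider $Y=\{X_gX_hw:g,h\text{ distinct and non-zero}\}$. Write $|G|=N$. There are $(N-1)N/2$ ordered pairs with $\langle g,h\rangle=1$, and on them the parametrization is injective. There are $(N-1)(N/2-2)$ ordered pairs with $\langle g,h\rangle=0$, and on them it is two-to-one. Hence $|Y|=(N-1)(3N/4-1)$.
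\end{example}

\begin{theorem}\label{counting}
For every formula $\varphi(\bar x,\bar y)$ there are polynomials $f_1,\dots,f_t\in\mathbb{Q}[u_1,u_2]$ and formulas $\psi_1(\bar y),\dots,\psi_t(\bar y)$ such that, for all sufficiently large $n$:
\begin{enumerate}
\item The formulas $\psi_i$ form a partition of the $\bar y$-tuples of $M_n$.
\item If $M_n\models\psi_i(\bar b)$, then $|\varphi(M_n,\bar b)|=f_i(|V_n|,|G_n|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat a single variable $x$, since the general case follows by induction, adding up the sizes of the fibres of a projection. Fix $\bar c$ in an $\omega$-saturated model. By compactness, it is enough to find $\psi\in\tp(\bar c)$ and a polynomial $f$ for which (2) holds. Choose a frame $(\bar s,\bar w)$ whose hull contains $\bar c$.

\textbf{Claim:} \emph{If $\pi(\bar z,\bar s)$ describes an isometry type, then its number of realizations in $G_n$ is, for large $n$, a rational polynomial in $|G_n|$ that depends only on $\pi$.}

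We choose the coordinates one at a time. Each of them is either a prescribed linear combination of the elements already chosen, or a vector outside their span with prescribed pairings. If the span has dimension $j$, the number of choices in the second case is $2^{-j}|G_n|$ minus a constant determined by $\pi$. This proves the claim.

Suppose first that $x$ ranges over $G$. By Lemma \ref{frames}, the set $\varphi(G,\bar c)$ is a disjoint union of finitely many sets of the form $\pi(G,\bar s)$.

Suppose now that $x$ ranges over $V$. By Lemma \ref{frames}, all vectors outside $D_G\bar w$ have the same type over the frame. Replacing $\varphi$ by $\neg\varphi$ if necessary (which replaces $f$ by $u_1-f$), we may assume that $\varphi(V,\bar c)\subseteq D_G\bar w$. By Lemma \ref{measuring} and saturation, $\varphi(V,\bar c)$ is a disjoint union of finitely many sets $Y_{v_j}$, and each of them is the image of some $\pi_j(G^{k_j},\bar s)$ under a definable $m_j$-to-one map.

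In either case, this description of $\varphi(x,\bar c)$ and the isometry type of $\bar s$ are expressed by one formula $\theta(\bar s,\bar w,\bar c)$. Let $\psi(\bar y)$ be $\exists\bar s\,\exists\bar w\,\theta(\bar s,\bar w,\bar y)$. If $\psi(\bar b)$ holds in $M_n$, the description gives $|\varphi(M_n,\bar b)|$ as a fixed rational linear combination of the numbers in the claim.
\end{proof}

Each of the finitely many remaining structures $M_n$ is described by a sentence, and its orbits are definable. So $\{M_n:n\geq1\}$ is a polynomial exact class in the sense of \cite{AMSW}.

Since $|V_n|$ outgrows the powers of $|G_n|$, the polynomial attached to a non-empty definable set is unique. If $\mu u_1^mu_2^k$ is its lexicographically leading term, then $\mu>0$. Following \cite{BGZ}, we call $\mu$ the \emph{measure} of the set, and we take $\omega\cdot m+k$ as its \emph{dimension}. The next argument is the usual one for counting dimensions (cf.\ \cite{GMS}).

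\begin{corollary}\label{T1-supersimple}
The theory $T_1$ is supersimple.
\end{corollary}

\begin{proof}
Given $a$ and $B$, choose $\psi(x,c)\in\tp(a/B)$ of least dimension. Suppose some $\varphi(x,b)\in\tp(a/B)$ divides over $c$. We may assume that it implies $\psi(x,c)$, so the two formulas have the same dimension. There is an infinite $k$-inconsistent family of conjugates of $\varphi(x,b)$ over $c$, and all of them have the same polynomial $f$. Let $f'$ be the polynomial of $\psi(x,c)$. For each $j$, the existence of $j$ such conjugates transfers to the large $M_n$, where it gives $jf\leq(k-1)f'$. Comparing measures and letting $j$ grow, we get a contradiction. Now apply Fact \ref{fact-supersimple}.
\end{proof}

\begin{proposition}\label{T1-fails}
The theory $T_1$ does not have stable forking.
\end{proposition}

\begin{proof}
Choose linearly independent $g_i,h_j\in G$ $(i,j<\omega)$ such that $\langle g_i,h_j\rangle=0$ exactly when $i<j$, and independent vectors $w_1,\dots,w_4$. Put
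\[a_i=(g_i,\ w_1-X_{g_i}w_2,\ w_3-X_{g_i}w_4),\qquad b_j=(h_j,\ w_1-X_{h_j}w_3,\ w_2-X_{h_j}w_4).\]
By Lemma \ref{frames}, $\tp(a_ib_j)$ depends only on $\langle g_i,h_j\rangle$. Call it $p^+$ when this value is $0$ and $p^-$ when it is $1$. Writing $a_i=(g,v_1,v_2)$ and $b_j=(h,v_1',v_2')$, we have
\[(\ast)\qquad(v_1-X_hv_2)-(v_1'-X_gv_2')=(X_hX_g-X_gX_h)w_4.\]

If $\langle g,h\rangle=0$, then $a_i$ satisfies the formula $x_1-X_hx_2=v_1'-X_{x_0}v_2'$ in the variables $(x_0,x_1,x_2)$. Take infinitely many conjugates of $b_j$ whose vectors are jointly independent. A solution to three of the corresponding formulas would place three independent vectors in the span of $x_1,x_2$. So the formula divides over $\emptyset$.

If $\langle g,h\rangle=1$, then $(\ast)$ shows that the span of $v_1,v_2,v_1',v_2'$ contains $w_4$, and so it contains $w_3$, $w_2$ and $w_1$. Hence these four vectors are independent. By Lemma \ref{frames}, this and $\langle g,h\rangle=1$ determine $p^-$. Take any indiscernible sequence of conjugates of $b_j$. Its first coordinates are either constant or linearly independent, so some $g'\in G$ has pairing $1$ with all of them. Together with two vectors independent over all the vectors of the sequence, $g'$ realizes $p^-$ over every member. Thus $p^-(x,b_j)$ does not divide over $\emptyset$, and Lemma \ref{criterion} applies.
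\end{proof}

Putting these results together, we obtain the first theorem.

\begin{theorem}\label{main-pseudofinite}
There is a polynomial exact class of finite structures, in a finite language, whose infinite ultraproducts all have the same supersimple theory, and this theory does not have stable forking.
\end{theorem}

\section{A predimension with two levels}\label{section:predimension}

In the proof of Proposition \ref{T1-fails}, we may think of $(w_1,\dots,w_4)$ as a line, of $a_i$ as a point on it, and of $b_j$ as a plane through it. Over the line, the point and the plane are independent and may or may not be related. If they are related, they fork over $\emptyset$, and otherwise they do not. We now reproduce this pattern with finite ranks.

\begin{definition}
A \emph{configuration} is a finite structure whose elements are divided into \emph{points}, \emph{lines} and \emph{planes}, with three arbitrary binary relations: $I$ between points and lines, $J$ between lines and planes, and $R$ between points and planes. A \emph{flag} consists of a point, a line and a plane that are pairwise related.
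\end{definition}

\begin{notation}
Subsets of a configuration carry the induced structure. We write $Z^\circ$ for the set of lines and planes of $Z$. For a set $S$ of lines and planes, $|S|_L$, $|S|_Q$ and $|S|_J$ denote its numbers of lines, of planes and of $J$-edges. For a point $a$, we let $N(a)$ be the set of lines and planes related to $a$.
\end{notation}

\begin{definition}
For a set $S$ of lines and planes and a point $a$, put
\[\gamma(S)=6|S|_L+5|S|_Q-4|S|_J,\qquad\rho(S)=2|S|_L+|S|_Q-|S|_J,\]
and $\rho_a(S)=\rho(S\cap N(a))$. The \emph{predimension} of a subset $Z$ is
\[\delta(Z)=\gamma(Z^\circ)+\sum_{a\text{ a point of }Z}\big(3-\rho_a(Z^\circ)\big).\]
\end{definition}

Thus points, lines and planes weigh $3$, $6$ and $5$, the edges of $I$, $J$ and $R$ weigh $-2$, $-4$ and $-1$, and each flag weighs $+1$. The two levels are compared by the identity
\begin{equation}\label{exchange}
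\gamma(S)-3\rho(S)=2|S|_Q-|S|_J.
\end{equation}

\begin{example}\label{example-line}
Suppose that $m$ points and $k$ planes are all related to a line $\ell$. Together with $\ell$ they have predimension $6+m+k$, whatever the relation $R$ between them may be. Without $\ell$, their predimension can be as low as $3m+5k-mk$. So $\delta$ is only meaningful on suitable subsets, which we define next.
\end{example}

For the rest of this section we work in a fixed configuration $Y$. Call $S\subseteq Y^\circ$ \emph{$\gamma$-closed} if $\gamma(S')>\gamma(S)$ whenever $S\subsetneq S'\subseteq Y^\circ$. The function $\gamma$ is submodular. So if $S$ is $\gamma$-closed, then $\gamma(S')\geq\gamma(S'\cap S)$ for all $S'$, with equality only if $S'\subseteq S$. As usual, it follows that being $\gamma$-closed is transitive and is preserved by intersections and by restriction to substructures. Every $S$ has a least $\gamma$-closed superset $\overline S$, and $\gamma(\overline S)\leq\gamma(S')$ for all $S'\supseteq S$.

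\begin{lemma}\label{rate}
Let $S\subseteq S'\subseteq Y^\circ$, let $a$ be a point, and put $k=\rho_a(S')-\rho_a(S)$. There is $D\subseteq S'\setminus S$, containing all the lines of $(S'\setminus S)\cap N(a)$, such that
\[\gamma(S\cup D)-\gamma(S)\leq3k.\]
In particular, if $S$ is $\gamma$-closed then $k\geq0$, and $k>0$ if $a$ is related to a line of $S'\setminus S$.
\end{lemma}

\begin{proof}
Let $S_a=S\cap N(a)$. Obtain $D$ from $(S'\setminus S)\cap N(a)$ by deleting the planes that have at most one $J$-neighbour in $S'\cap N(a)$. Deleting such a plane does not increase $\rho$, so $\rho(S_a\cup D)-\rho(S_a)\leq k$. Each remaining plane has at least two neighbours in $S_a\cup D$, and therefore $|S_a\cup D|_J-|S_a|_J\geq2|D|_Q$. By submodularity of $\gamma$ and \eqref{exchange},
\[\gamma(S\cup D)-\gamma(S)\leq\gamma(S_a\cup D)-\gamma(S_a)\leq3\big(\rho(S_a\cup D)-\rho(S_a)\big)\leq3k.\]
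If $S$ is $\gamma$-closed, the left-hand side is non-negative, and it is positive when $D\neq\emptyset$.
\end{proof}

\begin{definition}
A subset $Z\subseteq Y$ is \emph{full} in $Y$ if $Z^\circ$ is $\gamma$-closed and every line outside $Z$ is related to at most two points of $Z$.
\end{definition}

Fullness is transitive, and it is preserved by intersections and by restriction to substructures. We write $\langle Z\rangle$ for the least full set containing $Z$, and $X\vee Z$ for $\langle X\cup Z\rangle$.

\begin{lemma}\label{hull}
If $Z^\circ$ is $\gamma$-closed, then $\delta(\langle Z\rangle)\leq\delta(Z)$.
\end{lemma}

\begin{proof}
Put $S=Z^\circ$. If $Z$ is not full, some line $\ell\notin Z$ is related to three points $a_1,a_2,a_3$ of $Z$. Let $S'=\overline{S\cup\{\ell\}}$, which is contained in $\langle Z\rangle$. For each $a_i$, Lemma \ref{rate} gives a set $D_i$ containing $\ell$, so
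\[\gamma(S')-\gamma(S)\leq\gamma(S\cup D_i)-\gamma(S)\leq3\big(\rho_{a_i}(S')-\rho_{a_i}(S)\big).\]
We average these three inequalities. Since $\rho_a(S')\geq\rho_a(S)$ for all the other points $a$, we get $\delta(Z\cup S')\leq\delta(Z)$. After finitely many steps of this kind we reach $\langle Z\rangle$.
\end{proof}

\begin{proposition}\label{submodular}
Let $X$ and $Z$ be full. Then
\[\delta(X\vee Z)+\delta(X\cap Z)\leq\delta(X)+\delta(Z).\]
Moreover, if equality holds, then:
\begin{enumerate}
\item There is no $I$-edge between $X\setminus Z$ and $Z\setminus X$.
\item $\gamma(W)\geq\gamma(X^\circ)+\gamma(Z^\circ)-\gamma(X^\circ\cap Z^\circ)$ whenever $X^\circ\cup Z^\circ\subseteq W\subseteq Y^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=X^\circ$, $S'=Z^\circ$, $S_0=S\cap S'$ and $U=S\cup S'$. Put
\[\Delta=\gamma(S)+\gamma(S')-\gamma(S_0)-\gamma(\overline U)\geq0,\]
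and for each point $a\in X\cap Z$ put $v_a=\rho_a(S)+\rho_a(S')-\rho_a(S_0)-\rho_a(\overline U)$. By Lemma \ref{hull}, $\delta(X\vee Z)\leq\delta(X\cup Z\cup\overline U)$. Expanding the definition of $\delta$, we obtain
\begin{multline}\label{defect}
\delta(X)+\delta(Z)-\delta(X\cap Z)-\delta(X\vee Z)\ \geq\ \Delta-\sum_{a\in X\cap Z}v_a\\
+\sum_{a\in X\setminus Z}\big(\rho_a(\overline U)-\rho_a(S)\big)+\sum_{a\in Z\setminus X}\big(\rho_a(\overline U)-\rho_a(S')\big),
\end{multline}
where the sums range over points. By Lemma \ref{rate}, all terms in the last two sums are non-negative.

\textbf{Claim:} $\sum_{a\in X\cap Z}v_a\leq\frac23\Delta$.

For $W\subseteq\overline U$, let $e(W)$ be the number of $J$-edges of $W$ that are contained neither in $S$ nor in $S'$. Define
\begin{align*}
g(W)&=4e(W)-6|W\setminus U|_L-5|W\setminus U|_Q,\\
r(W)&=e(W)-2|W\setminus U|_L-|W\setminus U|_Q.
\end{align*}
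Equivalently, $g(W)=\gamma(W\cap S)+\gamma(W\cap S')-\gamma(W\cap S_0)-\gamma(W)$, and $r(W)$ is the same expression with $\rho$ in place of $\gamma$. In particular, $v_a=r(\overline U\cap N(a))$. We need three properties of $g$.
\begin{enumerate}
\item[(a)] It is supermodular, because $e$ is.
\item[(b)] We have $g(W)\leq g(W\cup U)\leq\Delta$, because $\overline U$ minimizes $\gamma$ among the supersets of $U$.
\item[(c)] If all the lines of $W$ are in $S_0$, then $g(W)\leq0$. Indeed, every edge counted by $e(W)$ then joins a line of $S_0$ to a plane outside $U$. Such a plane has at most one neighbour in $S_0$, since $S_0$ is $\gamma$-closed and $5-2\cdot4<0$.
\end{enumerate}

For each point $a\in X\cap Z$, obtain $W_a$ from $\overline U\cap N(a)$ by deleting the planes outside $U$ that have at most one $J$-neighbour in $\overline U\cap N(a)$. This does not decrease $r$, so $v_a\leq r(W_a)$. Also, $g(W_a)-3r(W_a)=e(W_a)-2|W_a\setminus U|_Q\geq0$. Hence $3v_a\leq g(W_a)$.

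A line outside $S_0$ lies outside one of the full sets $X$ and $Z$, so it belongs to at most two of the sets $W_a$. Now repeatedly replace two incomparable members of the family $(W_a)$ by their union and their intersection. The sum of the squares of the sizes increases, so the process stops with a chain $W^1\supseteq W^2\supseteq\cdots$. The number of members containing a given element does not change, and by (a) the sum of the values of $g$ does not decrease. Thus all the lines of $W^3,W^4,\dots$ are in $S_0$. By (b) and (c),
\[3\sum_av_a\leq\sum_ag(W_a)\leq\sum_ig(W^i)\leq2\Delta.\]
This proves the claim.

The inequality now follows from \eqref{defect}. In the case of equality, $\Delta=0$, which gives (2). All terms in the last two sums of \eqref{defect} also vanish, which gives (1) by the last assertion of Lemma \ref{rate}.
\end{proof}

\begin{definition}
We say that $X$ is \emph{closed} in $Y$, and write $X\leq Y$, if $X$ is full and $\delta(Z)>\delta(X)$ for every full $Z$ with $X\subsetneq Z\subseteq Y$. For $A\subseteq Y$, the \emph{dimension} of $A$ is
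\[d(A)=\min\{\delta(Z):A\subseteq Z\text{ and }Z\text{ is full}\}.\]
\end{definition}

\begin{corollary}\label{closure}
The following hold:
\begin{enumerate}
\item If $X\leq Y$ and $Z$ is full, then $\delta(Z)\geq\delta(Z\cap X)$, with equality only if $Z\subseteq X$.
\item If $X\subseteq Y\leq Y'$, then $X\leq Y$ if and only if $X\leq Y'$.
\item Every $A\subseteq Y$ has a least closed superset $\cl(A)$, and $d(A)=\delta(\cl(A))$.
\item The function $d$ is monotone and submodular.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), Proposition \ref{submodular} gives $\delta(Z)-\delta(Z\cap X)\geq\delta(Z\vee X)-\delta(X)$.

For (2), the subsets of $Y$ that are full in $Y$ are those that are full in $Y'$, which gives one direction. If $X\leq Y$ and $Z\supsetneq X$ is full in $Y'$, then $\delta(Z)\geq\delta(Z\cap Y)\geq\delta(X)$, and one of these inequalities is strict.

For (3), applying (1) twice shows that the intersection of two closed sets is closed, so $\cl(A)$ exists. A largest full superset $Z$ of $A$ with $\delta(Z)=d(A)$ is closed. Hence it contains $\cl(A)$, and $\delta(\cl(A))\leq\delta(Z)$.

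Finally, $d$ is clearly monotone, and Proposition \ref{submodular} applied to $\cl(A)$ and $\cl(B)$ shows that it is submodular.
\end{proof}

\section{The generic structure and its $SU$-rank}\label{section:generic}

\begin{definition}
Let $\K$ be the class of configurations $Y$ such that $\emptyset\leq Y$ and $|Z|\leq3^{\delta(Z)}$ for all $Z\leq Y$.
\end{definition}

Closed substructures of members of $\K$ are again in $\K$. If $Y\in\K$, a single point is full, and so is $\overline{\{x\}}$ for a line or plane $x$. Thus points have dimension at most $3$, all elements have dimension at most $6$, and
\begin{equation}\label{bounded}
|\cl(A)|\leq3^{6|A|}\quad\text{for all }A\subseteq Y.
\end{equation}
The next result gives both amalgamation and the independence theorem.

\begin{proposition}\label{three}
Let $E_{12},E_{13},E_{23}\in\K$ agree on their intersections. Put $E_1=E_{12}\cap E_{13}$, $E_2=E_{12}\cap E_{23}$, $E_3=E_{13}\cap E_{23}$ and $E_0=E_1\cap E_2\cap E_3$. Assume that, in each $E_{ij}$, the sets $E_i$ and $E_j$ are closed and
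\[d(E_i\cup E_j)=\delta(E_i)+\delta(E_j)-\delta(E_0).\]
Let $E=E_{12}\cup E_{13}\cup E_{23}$, with no further relations. Then $E\in\K$, each $E_{ij}$ is closed in $E$, and
\[\delta(E)=\sum_{i<j}\delta(E_{ij})-\sum_{i=1}^3\delta(E_i)+\delta(E_0).\]
\end{proposition}

\begin{proof}
By hypothesis, equality holds in Proposition \ref{submodular} for $E_i$ and $E_j$ inside $E_{ij}$. In particular, there is no $I$-edge between $E_i\setminus E_0$ and $E_j\setminus E_0$.

Every flag of $E$ lies in some $E_{ij}$. This is clear if one of its elements belongs to only one of the sets $E_{ij}$, since all neighbours of that element lie in the same set. Otherwise, a flag not contained in any $E_{ij}$ would have one element in each $E_i\setminus E_0$, and its $I$-edge is impossible. So, writing $Z_s=Z\cap E_s$, inclusion and exclusion give
\[\delta(Z)=\sum_{i<j}\delta(Z_{ij})-\sum_{i=1}^3\delta(Z_i)+\delta(Z_0)\]
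for all $Z\subseteq E$. This includes the formula for $\delta(E)$. When $Z\supseteq E_{12}$, it becomes
\begin{equation}\label{over12}
\delta(Z)-\delta(E_{12})=\big[\delta(Z_{13})-\delta(E_1)\big]+\big[\delta(Z_{23})-\delta(E_2)\big]-\big[\delta(Z_3)-\delta(E_0)\big].
\end{equation}

\textbf{Claim:} $E_{12}\leq E$.

Let $Z\supsetneq E_{12}$ be full in $E$. Then $Z_{13}$ is full in $E_{13}$. By Proposition \ref{submodular} and the hypothesis on $E_{13}$,
\[\delta(Z_{13})-\delta(Z_3)\geq\delta(Z_{13}\vee E_3)-\delta(E_3)\geq\delta(E_1)-\delta(E_0).\]
So \eqref{over12} gives $\delta(Z)-\delta(E_{12})\geq\delta(Z_{23})-\delta(E_2)$. Symmetrically, it gives $\delta(Z)-\delta(E_{12})\geq\delta(Z_{13})-\delta(E_1)$. Since $Z_{23}\neq E_2$ or $Z_{13}\neq E_1$, one of these bounds is positive.

It remains to see that $E_{12}$ is full. The same computation applies to $\gamma$ and to any $Z$ with $E_{12}^\circ\subsetneq Z\subseteq E^\circ$, using union in place of $\vee$ and Proposition \ref{submodular} (2) for the second inequality in the display. Hence $E_{12}^\circ$ is $\gamma$-closed. Now let $\ell\notin E_{12}$ be a line, and consider the points of $E_{12}$ related to it. If $\ell\in E_{13}\setminus E_3$, they lie in $E_1$. If $\ell\in E_{23}\setminus E_3$, they lie in $E_2$. If $\ell\in E_3$, they lie in $E_1\cup E_2$, and so in $E_0$ by the absence of $I$-edges noted above. Since $E_1$ is full in $E_{13}$ and $E_2$ is full in $E_{23}$, there are at most two such points in each case. This proves the claim.

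By symmetry, every $E_{ij}$ is closed in $E$, and so is $\emptyset$. Finally, let $Z\leq E$. Each $Z_{ij}$ is closed in $E_{ij}$. If $Z=Z_{ij}$ for some $i,j$, then $|Z|\leq3^{\delta(Z)}$. Otherwise $\delta(Z_{ij})\leq\delta(Z)-1$ for all $i,j$ by Corollary \ref{closure} (1), and $|Z|\leq3\cdot3^{\delta(Z)-1}$.
\end{proof}

\begin{corollary}\label{free}
Let $Y_1,Y_2\in\K$, and suppose that $X=Y_1\cap Y_2$ is a common closed substructure. Then the free amalgam $Y_1\cup Y_2$ is in $\K$, both $Y_i$ are closed in it, and its predimension is $\delta(Y_1)+\delta(Y_2)-\delta(X)$.
\end{corollary}

\begin{proof}
Take $E_{12}=Y_1$, $E_{13}=Y_2$ and $E_{23}=X$.
\end{proof}

The usual Fra\"iss\'e argument now gives a countable structure $M$ that is the union of a $\leq$-chain of members of $\K$, and which has the following \emph{extension property}: if $X\leq M$ is finite and $X\leq Y\in\K$, then $Y$ embeds in $M$ over $X$ with closed image. Here closedness, $\cl$ and $d$ are computed in any large enough member of the chain. Isomorphisms between finite closed subsets of $M$ extend to automorphisms.

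By \eqref{bounded}, there are finitely many orbits on $n$-tuples for each $n$. So $T_2=\operatorname{Th}(M)$ is $\omega$-categorical, and $\cl$ and $d$ are definable on $n$-tuples. Therefore the extension property holds in every model of $T_2$, the closure of a tuple is contained in its algebraic closure, and the type of a tuple is determined by the isomorphism type of its closure.

\begin{definition}
For finite $B$, put $d(a/B)=d(aB)-d(B)$. By submodularity, this does not increase as $B$ grows. For arbitrary $B$, let $d(a/B)$ be the minimum over the finite subsets of $B$. We write $a\ind_CB$ if $d(a/BC)=d(a/C)$.
\end{definition}

\begin{theorem}\label{T2-simple}
The theory $T_2$ is supersimple, $\ind$ is non-forking independence, and $\SU(a/B)\leq d(a/B)$.
\end{theorem}

\begin{proof}
We check the conditions of Fact \ref{fact-KP}. Invariance, finite character and transitivity are immediate. Local character holds with a finite base, since $d$ takes values in $\mathbb N$. Symmetry follows from $d(ab/C)=d(a/bC)+d(b/C)$.

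For extension, suppose first that $C\subseteq B$ are finite. Freely amalgamate a copy of $\cl(aC)$ with $\cl(B)$ over $\cl(C)$, and embed the result over $\cl(B)$ with closed image. The image $a'$ of $a$ satisfies $a'\equiv_Ca$, and $\cl(a'B)$ is the whole amalgam. So $d(a'/B)=d(a/C)$ by Corollary \ref{free}. The general case follows by compactness, since $d$ is definable.

Now let $N,a,a',b,c$ be as in the independence theorem. Let $C\subseteq N$ be finite, closed, and so large that the tuples $a$, $a'$, $b$, $c$, $ab$, $a'c$ and $bc$ have the same dimension over $C$ as over $N$. The three independence hypotheses then hold over $C$. If two closed sets containing $C$ are independent over $C$, their intersection has dimension at most $d(C)$ by submodularity, so it equals $C$.

Put $E_0=C$, $E_1=\cl(Cb)$, $E_2=\cl(Cc)$ and $E_{12}=\cl(Cbc)$. Take a copy $E_{13}$ of $\cl(Cab)$ over $E_1$ and a copy $E_{23}$ of $\cl(Ca'c)$ over $E_2$. Since $a\equiv_Ca'$, we may identify the copies of $\cl(Ca)$ and $\cl(Ca')$ over $C$, matching $a$ with $a'$. Call this set $E_3$, and make no further identifications. Proposition \ref{three} applies, so we can embed $E$ over $E_{12}$ with closed image. The image $a''$ of $a$ satisfies $a''\equiv_{Cb}a$ and $a''\equiv_{Cc}a'$. Moreover, $\cl(Ca''bc)$ is the image of $E$, and
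\[d(a''/Cbc)=\delta(E)-\delta(E_{12})=\delta(E_3)-\delta(E_0)=d(a/N).\]
As $C$ can be taken arbitrarily large, compactness gives the required tuple over $N$.

Thus $\ind$ is non-forking independence. Each forking extension lowers $d$ by at least $1$, which gives the bound on the rank.
\end{proof}

\begin{example}\label{two-examples}
We will use the following two configurations. In both of them, every full set $Z$ satisfies $\delta(Z)\geq|Z|$, so they belong to $\K$.

(1) Let $Y_n$ consist of a line $\ell$, points $a_0,\dots,a_n$ and planes $b_0,\dots,b_n$, all related to $\ell$, with $R(a_i,b_j)$ exactly when $i<j$. Every subset containing $\ell$ is full, and its predimension is $6$ plus the number of its other elements. A subset omitting $\ell$ is full exactly when it has at most two points and at most one plane. From this list we get $d(a_i)=3$, $d(b_j)=5$, $d(a_i/b_j\ell)=1$, and
\begin{align*}
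\cl(a_ib_j)&=\{a_i,b_j\},&d(a_ib_j)&=7&&\text{if }i<j,\\
\cl(a_ib_j)&=\{a_i,b_j,\ell\},&d(a_ib_j)&=8&&\text{if }i\geq j.
\end{align*}

(2) The \emph{star} consists of a plane $b$ and points $c_1,\dots,c_5$, all related to $b$. All its subsets are full. A set of $m$ points has predimension $3m$, and together with $b$ it has predimension $5+2m$. So $\{b\}$ is closed, $d(b/c_1\dots c_m)=5-m$, and $b\in\cl(c_1\dots c_5)$.
\end{example}

We can now prove the second theorem.

\begin{theorem}\label{main-rank3}
The theory $T_2$ is $\omega$-categorical and supersimple of finite $SU$-rank, in a finite relational language. There are elements $a,b$ with $\SU(a)=3$ and $\SU(b)=5$ such that $\tp(a/b)$ forks over $\emptyset$, but no instance of a stable formula in $\tp(a/b)$ forks over $\emptyset$.
\end{theorem}

\begin{proof}
By the extension property and compactness, there are $\ell$, $(a_i)_{i<\omega}$ and $(b_j)_{j<\omega}$ such that each $Y_n$ is closed. By Example \ref{two-examples} (1), the pairs $a_ib_j$ with $i<j$ have a common type $p^+$, and those with $i\geq j$ have a common type $p^-$. In the first case $d(a_i/b_j)=2<d(a_i)$, and in the second case $d(a_i/b_j)=3=d(a_i)$. By Theorem \ref{T2-simple}, we can apply Lemma \ref{criterion} with $a=a_0$ and $b=b_1$.

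The dimensions of $a$ over $\emptyset$, $b$, $b\ell$ and $b\ell a$ are $3$, $2$, $1$ and $0$. Hence $\SU(a)=3$. The star shows in the same way that $\SU(b)=5$.
\end{proof}

The lines and planes can be removed from the statement.

\begin{corollary}\label{one-sorted}
There is a one-sorted $\omega$-categorical supersimple structure of $SU$-rank $3$ in which stable forking fails for a type in one variable.
\end{corollary}

\begin{proof}
Let $P$ be the set of points of $M$, with all the $\emptyset$-definable relations of $M$. It is $\omega$-categorical. A formula about points divides over a set of points in $P$ if and only if it does so in $M$. So $P$ is supersimple of $SU$-rank at most $3$.

Freely amalgamate $Y_n$ with a star $b_j\bar c_j$ over each plane $b_j$, and embed the result with closed image. Suppose $X\leq Y_n$ contains $b_j$. The whole amalgam is obtained from $X\cup\bar c_j$ by further free amalgamations. So $X\cup\bar c_j$ is closed by Corollary \ref{free}, and it has predimension $\delta(X)+10$. Since $b_j\in\cl(\bar c_j)$, we get $\cl(a_i\bar c_j)=\cl(a_ib_j)\cup\bar c_j$. Thus $\tp(a_i\bar c_j)$ depends only on whether $i<j$, and $d(a_i/\bar c_j)=d(a_i/b_j)$. By compactness, Lemma \ref{criterion} applies in $P$.

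Finally, $\ell\in\cl(a_1a_2a_3)$. So the dimensions of $a_0$ over $\emptyset$, $\bar c_1$, $\bar c_1a_1a_2a_3$ and $\bar c_1a_0a_1a_2a_3$ are $3$, $2$, $1$ and $0$, and the rank is exactly $3$.
\end{proof}

\begin{remark}
By Brower's theorem \cite{Br}, stable forking holds over $\emptyset$ between a type of $SU$-rank $2$ and a type of finite rank. So the value $3$ in Theorem \ref{main-rank3} cannot be lowered. Note also that, by \cite{PW}, the theory $T_2$ is not CM-trivial.
\end{remark}

\section{Questions}

We have not determined the least possible rank of the second type. The value $5$ comes from the identity \eqref{exchange}, and our proof of Lemma \ref{rate} does not work with lighter planes.

\begin{question}
In a supersimple theory, does stable forking hold between a type of $SU$-rank $3$ and a type of $SU$-rank $3$ or $4$?
\end{question}

The theory $T_1$ has a dimension and a measure, but the dimension takes infinite values. The theory $T_2$ has finite rank, but we have not given it a measure or finite models.

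\begin{question}
Does stable forking hold in every measurable structure in the sense of \cite{MS}? Does it hold in every pseudofinite supersimple theory of finite $SU$-rank?
\end{question}

\end{document}
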